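\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}{Conjecture}
\renewcommand{\theconj}{\Alph{conj}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BI}{\mathbb{I}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\BM}{\mathbb{M}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\Gm}{{\mathbb{G}_m}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CW}{\mathcal{W}}
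\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fb}{\mathfrak{b}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\PT}{\mathsf{PT}}
\newcommand{\BS}{\mathsf{BS}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\Exc}{\mathrm{Exc}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{res}

\begin{document}
\baselineskip=14.5pt
\title[The Bryan-Steinberg correspondence]{The descendent Bryan-Steinberg correspondence for small resolutions of threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:Y\to X$ be a small resolution of a projective threefold with rational Gorenstein singularities. We prove P\u{a}durariu's conjecture that the descendent Pandharipande-Thomas and Bryan-Steinberg series of $Y$ differ by the contribution of the exceptional curves. This was known when $Y$ is Calabi-Yau, and when $f$ contracts a single $(-1,-1)$-curve.

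The proof rests on a wall-crossing formula for virtual classes which allows non-vanishing $\Ext^3$ and requires neither a symmetric obstruction theory nor a torus action on $Y$. It also applies when $f$ contracts divisors to curves, provided $\omega_Y$ is trivial near the exceptional locus. We show that the conjecture, as stated, fails for the blow-up of a curve.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Stable pairs}
Let $Y$ be a smooth projective threefold over $\BC$. By a \emph{pair} we mean a coherent sheaf $F$ of dimension $\leq 1$ together with a section $s:\CO_Y\to F$. Its class is
\[ v=(\beta,n)=([F],\chi(F))\in N_1(Y)\oplus\BZ. \]
We write $Q=\Coker(s)$ and let $I=[\CO_Y\to F]$ be the associated complex in degrees $0,1$.

The pairs with $F$ pure of dimension $1$ and $Q$ of dimension $0$ are parametrized by a projective scheme $P(v)$ with a virtual class \cite{PT}. The universal complex $\BI$ defines the descendents
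\[ \ch_k(\gamma)=\pi_{P\ast}\big(\mathrm{ch}_k(\BI)\cup\pi_Y^{\ast}\gamma\big),\qquad \gamma\in H^{\ast}(Y,\BQ). \]
For a monomial $\D=\ch_{k_1}(\gamma_1)\cdots\ch_{k_r}(\gamma_r)$ the Pandharipande-Thomas (PT) series is
\[ \PT(\D)=\sum_v q^v\int_{[P(v)]^{\vir}}\D. \]

\subsection{Bryan-Steinberg pairs}
Throughout the paper $f:Y\to X$ is a birational morphism to a projective variety such that:
\begin{itemize}
\item the fibers of $f$ have dimension $\leq 1$,
\item $Rf_{\ast}\CO_Y=\CO_X$.
\end{itemize}
Let $\Exc\subset Y$ be the exceptional locus and let $Z=f(\Exc)$. Let $\mathbf{T}$ be the category of sheaves $T$ of dimension $\leq 1$ for which $Rf_{\ast}T$ is a zero-dimensional sheaf.

\begin{defn}[\cite{BS}]
A pair $(F,s)$ is a \emph{Bryan-Steinberg (BS) pair} if $Q\in\mathbf{T}$ and $\Hom(T,F)=0$ for all $T\in\mathbf{T}$.
\end{defn}

P\u{a}durariu \cite{Tudor} constructed a proper moduli space of BS pairs with a virtual class. Integrating over it defines the series $\BS(\D)$. We also set
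\[ \PT_{\exc}=\sum_{v=(\beta,n),\ f_{\ast}\beta=0} q^v\int_{[P(v)]^{\vir}}1. \]

\begin{conj}[P\u{a}durariu, {\cite[Conj.~1.3]{Tudor}}]\label{conj}
Assume that $X$ has rational Gorenstein singularities. If all $\gamma_i$ lie in $f^{\ast}H^{\geq \dim Z+1}(X)$, then
\[ \BS(\D)=\frac{\PT(\D)}{\PT_{\exc}}. \]
\end{conj}

For Calabi-Yau threefolds this is the theorem of Bryan and Steinberg \cite{BS}. Their proof uses Behrend functions and motivic Hall algebras, and the result is an ingredient in the proof of the crepant resolution conjecture \cite{BCR}. Beyond the Calabi-Yau case, P\u{a}durariu proved Conjecture~\ref{conj} for the contraction of one rational curve with normal bundle $\CO(-1)^{\oplus 2}$, by degenerating to a toric geometry \cite[Thm.~1.4]{Tudor}. He proposed the contraction of other $K_Y$-trivial curves as a next case.

\subsection{Main results}
The locus $Z$ has dimension $0$ or $1$. In the first case $f$ is a small resolution, and we prove the conjecture in full.

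\begin{thm}\label{thm:small}
Conjecture~\ref{conj} holds whenever $\dim Z=0$.
\end{thm}

In particular, the conjecture holds for every flopping contraction of a smooth projective threefold. The exceptional curves may be reducible and may have normal bundle $\CO\oplus\CO(-2)$ or $\CO(1)\oplus\CO(-3)$. Theorem~\ref{thm:small} is a special case of the following result.

\begin{thm}\label{thm:main}
Assume that
\begin{equation}\label{star}
\omega_Y \text{ is trivial on a Zariski open neighbourhood of } \Exc. \tag{$\star$}
\end{equation}
If $\gamma_i|_{\Exc}=0$ for all $i$, then $\PT(\D)=\BS(\D)\cdot\PT_{\exc}$.
\end{thm}

Indeed, let $Z$ be finite and $X$ Gorenstein. Then $\omega_Y=f^{\ast}\omega_X$, and $\omega_X$ is trivial near $Z$. Moreover, every class in $f^{\ast}H^{\geq 1}(X)$ restricts to zero on $\Exc$.

When $\dim Z=1$ the conjecture needs an additional hypothesis.

\begin{prop}\label{prop:counter}
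Conjecture~\ref{conj} is false for the blow-up of a smooth threefold along a smooth connected curve.
\end{prop}

The counterexample is not crepant and uses a divisor insertion. We do not treat crepant divisorial contractions which violate \eqref{star}. For these the conjecture may well be true.

\subsection{Comparison with other wall-crossing formulas}
PT pairs and BS pairs are separated by a sequence of walls. On each wall the destabilizing sheaves $T$ satisfy $T\otimes\omega_Y\cong T$, so that $\Ext^3(T,T)\neq 0$. Hence the formalism of Mochizuki \cite{Moc} and Joyce \cite{Joyce}, which requires quasi-smooth moduli stacks, does not apply. Kiem and Li \cite{KL} treated simple walls on Calabi-Yau threefolds by cosections. Kuhn, Liu and Thimm \cite{KLT1,KLT2} treated general walls for obstruction theories which are symmetric up to a torus character. Our obstruction theories are not symmetric, and their virtual dimension is arbitrary.

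We show that a small part of the symmetry is enough: it suffices that the top cohomology sheaves of the virtual tangent and cotangent complexes are isomorphic. We call such obstruction theories \emph{balanced}. This property only involves the destabilizing sheaves, and follows from \eqref{star}. For balanced theories we prove a residue formula (Proposition~\ref{prop:residue}) by a weighted deformation to the normal cone. The resulting wall-crossing coefficients do not depend on the non-exceptional part of the curve, and this forces Theorem~\ref{thm:main}.

Several ingredients come from the works above. The reduction to simple walls by flags is due to Mochizuki and Joyce, and the master space to Thaddeus \cite{Th}. Adding the cotangent bundle of the flag variety to the obstructions, after passing to a Jouanolou cover, is the symmetrized pullback of \cite{KLT1,KLT2}. Blowing up the fixed locus to handle a degenerate cosection follows \cite{KL}.

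\subsection{Plan of the paper}
Section~\ref{sec:prelim} introduces the stability conditions between PT and BS pairs and shows that their obstruction theories are balanced. In Section~\ref{sec:balanced} we construct global charts and prove the residue formula. Theorem~\ref{thm:main} is proven in Section~\ref{sec:wall}, and Proposition~\ref{prop:counter} in Section~\ref{sec:blowup}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Stability}
Fix a very ample divisor $H$ on $Y$ and write $\deg F=H\cdot[F]$. A sheaf is \emph{vertical} if $f$ maps its support to a finite set. For a rational number $\nu\geq 0$ let
\[ \theta_{\nu}(F)=\chi(F)-\nu\deg F. \]

\begin{defn}
A pair $(F,s)$ is \emph{$\nu$-semistable} if
\begin{enumerate}
\item[(i)] every vertical subsheaf $T\subset F$ has $\theta_{\nu}(T)\leq 0$,
\item[(ii)] $Q$ is vertical, and every quotient $T$ of $Q$ has $\theta_{\nu}(T)\geq 0$.
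\end{enumerate}
It is \emph{$\nu^-$-stable} (resp.\ \emph{$\nu^+$-stable}) if moreover the inequality in (i) (resp.\ (ii)) is strict for all $T\neq 0$.
\end{defn}

By (i) the sheaf $F$ has no zero-dimensional subsheaves.

\begin{lemma}\label{lemma:BS}
A sheaf lies in $\mathbf{T}$ if and only if it is vertical and all its quotients have $\chi\geq 0$. The BS pairs are the $0^-$-stable pairs. The only BS pair with $f_{\ast}\beta=0$ is the zero pair.
\end{lemma}
\begin{proof}
The category $\mathbf{T}$ consists of the vertical sheaves with $H^1=0$. It is closed under quotients, which gives one implication. It contains $\CO_C$ for every vertical subscheme $C$, since $R^1f_{\ast}\CO_Y=0$ and $R^2f_{\ast}=0$.

Conversely, let $T$ be vertical with $H^1(T)\neq 0$. Choose a quotient $T'$ with $H^1(T')\neq 0$ whose kernel is maximal. A non-zero section of $T'$ would have image $\CO_C$, and then $H^1(T'/\CO_C)=H^1(T')$ contradicts maximality. Hence $\chi(T')<0$.

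The second claim follows, because by the Harder-Narasimhan filtration a non-zero vertical sheaf with $\chi\geq0$ has a non-zero subsheaf in $\mathbf{T}$. For a BS pair with $F$ vertical, the image of $s$ lies in $\mathbf{T}$ and hence vanishes. Then $F=Q\in\mathbf{T}$, so $F=0$.
\end{proof}

For every $d$ there is a constant $c(d)\geq 0$ such that $\chi(\CO_C)\geq -c(d)$ for all subschemes $C\subset Y$ of dimension $\leq 1$ and degree $\leq d$.

\begin{lemma}\label{lemma:bounds}
Consider pairs of class $(\beta,n)$, where $H\cdot\beta\leq d$.
\begin{enumerate}
\item[(a)] If $(F,s)$ is a PT pair or is $\nu$-semistable, then $n\geq -c(d)$ and every subsheaf of $F$ has $\chi\leq n+c(d)$.
\item[(b)] If $\nu>n+c(d)$, then the $\nu^+$-stable pairs are the PT pairs.
\item[(c)] If $\nu<\nu'$ are consecutive elements of $\frac{1}{d!}\BZ_{\geq0}$, then $\nu^+$-stability and $\nu'^{-}$-stability agree.
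\end{enumerate}
\end{lemma}
\begin{proof}
Every quotient of $F$ is an extension of a quotient of $Q$ by some $\CO_C$, so it has $\chi\geq -c(d)$. This gives (a). For any pair we have $\chi(Q)\leq n+c(d)$. Hence in case (b) condition (ii) forces $\deg Q=0$, and the converse follows from (a). Part (c) holds since every slope $\chi/\deg$ which occurs lies in $\frac{1}{d!}\BZ$.
\end{proof}

Let $\CW_{\nu}$ be the abelian category of vertical sheaves with $\theta_{\nu}=0$ all of whose subsheaves have $\theta_{\nu}\leq 0$. We will use two direct consequences of the definitions:
\begin{itemize}
\item A pair $(F'\oplus T,(s,0))$ is $\nu$-semistable if and only if $(F',s)$ is $\nu$-semistable and $T\in\CW_{\nu}$.
\item Let $(F,s)$ be $\nu$-semistable and $T\in\CW_\nu$. If $T\subset F$, then $(F/T,s)$ is $\nu$-semistable. If $T$ is a quotient of $Q$, then $(\Ker(F\to T),s)$ is $\nu$-semistable.
\end{itemize}

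\subsection{Moduli stacks}
Let $\FM=\FM_{\nu}(v)$ be the stack of $\nu$-semistable pairs of class $v=(\beta,n)$. We compare it with the pairs of Le Potier \cite{LP}, as Cao and Toda \cite{CT} did for a related notion of stability.

\begin{prop}\label{prop:moduli}
The stack $\FM$ is of finite type and has a projective good moduli space $M$.
\end{prop}
\begin{proof}
Let $L$ be an ample divisor on $X$ and let $t>n+c(H\cdot\beta)$ be a positive integer. The $\BQ$-divisor $H'=(\nu+1)H+tf^{\ast}L$ is ample. Set
\[ \vartheta(F)=\chi(F(H))-H'\cdot[F]=\theta_{\nu}(F)-t\,f^{\ast}L\cdot[F]. \]
By Lemma~\ref{lemma:bounds}(a) and the bound $\chi(Q)<t$, a pair of class $v$ is $\nu$-semistable if and only if all subsheaves of $F$ have $\vartheta\leq 0$ and all quotients of $Q$ have $\vartheta\geq 0$. Let $\delta=-\vartheta(v)$. If $\delta<0$ then $\FM$ is empty.

If $\delta>0$, the condition is $\delta$-semistability of $\CO_Y(H)\to F(H)$ with respect to $H'$. By \cite{Wandel,Lin} the stack of such pairs is the quotient of the GIT semistable locus of a projective scheme by a reductive group, and the claim follows.

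If $\delta=0$, the condition says that $F\in\CW_{\nu}$ and $s$ is arbitrary. Since $H^1(F)=0$, the stack $\FM$ is a vector bundle over a stack of semistable sheaves. The scalar automorphisms act on its fibers with weight $1$. Hence $M$ is Simpson's moduli space.
\end{proof}

\subsection{Obstruction theory}
From here until the end of Section~\ref{sec:wall} we assume \eqref{star}. Then $T\otimes\omega_Y\cong T$ for every vertical sheaf, and Serre duality gives
\begin{equation}\label{ext vanishing}
\Ext^i(T,\CO_Y)=0\qquad\text{for all } T\in\mathbf{T},\ i\leq 2.
\end{equation}
Since $\CH^0(I)$ is torsion-free and $Q$ is torsion, we have $\Ext^{<0}(I,I\otimes L)=0$ for every line bundle $L$. In particular, $I$ defines a point of Lieblich's stack of complexes \cite{Lie}. The next lemma extends to Artinian bases an argument given over a field in \cite[Sec.~6.3]{OS}.

\begin{lemma}\label{lemma:etale}
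The morphism from $\FM$ to the stack of complexes with trivialized determinant is \'etale.
\end{lemma}
\begin{proof}
We compare deformations over a local Artinian $\BC$-algebra $\Lambda$. Let $\BI$ be a deformation of $I$ with trivialized determinant. It has cohomology in degrees $0,1$, and $\CH^1(\BI)$ is filtered by quotients of direct sums of copies of $Q$. These lie in $\mathbf{T}$. By \eqref{ext vanishing} and the K\"unneth formula we get $\Ext^{\leq 2}(\CH^1(\BI),\CO_{Y_\Lambda})=0$, and hence
\[ \Hom(\BI,\CO_{Y_\Lambda})=\Hom(\CH^0(\BI),\CO_{Y_\Lambda}). \]
Away from the support of $F$ we have $\BI=\det\BI=\CO$. Since this support has codimension $\geq 2$, the identification extends uniquely to a morphism $\BI\to\CO_{Y_{\Lambda}}$. Its cone has derived restriction $F$, so is a flat sheaf $\BF$. Thus $\BI$ comes from a pair.

Given two such pairs, the morphisms of pairs and the morphisms $\BI\to\BI'$ over $\CO$ are either both empty, or both torsors under $\Hom(\CH^1(\BI),\BF')$. So the deformation groupoids are equivalent.
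\end{proof}

By \cite{STV} we obtain an obstruction theory $\BT^{\vee}\to\BL_{\FM}$, that is, a morphism whose cone lies in degrees $\leq -2$, where
\[ \BT=R\pi_{\FM\ast}R\sHom(\BI,\BI)_0[1]. \]
By Serre duality $\BT$ is perfect of amplitude $[-1,2]$.

\begin{defn}
An obstruction theory $\BT^{\vee}\to\BL$ on an algebraic stack is \emph{balanced} if $\BT$ is perfect of amplitude $[-1,2]$ and there is an isomorphism of coherent sheaves
\[ h^2(\BT)\cong h^1(\BT^{\vee}). \]
\end{defn}

\begin{prop}\label{prop:balanced}
The obstruction theory of $\FM$ is balanced.
\end{prop}
\begin{proof}
Consider a family $(\BF,s)$ with cokernel $\CQ$ over an affine scheme $B$ of finite type, and a coherent sheaf $\CN$ on $B$. By the amplitude of $\BT$ and Serre duality,
\[ \Hom(h^1(\BT^{\vee}),\CN)=\Hom(\BI,\BI\otimes\CN)_0,\qquad
\Hom(h^2(\BT),\CN)=\Hom(\BI,\BI\otimes\omega_Y\otimes\CN)_0. \]
The support of $\BF$ has codimension $\geq 2$ in each fiber, so $\mathcal{E}xt^{\leq 1}(\BF,\CO_Y\boxtimes\CN)=0$. Hence $\sHom(\BI,\CO_Y\boxtimes\CN)=\CO_Y\boxtimes\CN$. The triangle $\BF[-1]\to\BI\to\CO$ now shows that for every line bundle $L$ on $Y$,
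\[ \Hom(\BI,\BI\otimes L\otimes\CN)_0=H^0(Y\times B,\,\mathcal{G}\otimes L),\qquad \mathcal{G}=\sHom(\CQ,\BF\otimes\CN). \]

Since $\BF$ is flat with pure fibers, the associated points of $\BF\otimes\CN$ are generic points of curves in the fibers over $B$. Outside $\Exc\times B$ the support of $\CQ$ is quasi-finite over $B$, so it contains no such point. Therefore $\mathcal{G}$ is supported on $\Exc\times B$. A fixed trivialization of $\omega_Y$ near $\Exc$ gives $\mathcal{G}\cong\mathcal{G}\otimes\omega_Y$, naturally in $B$ and $\CN$. We conclude by the Yoneda lemma.
\end{proof}

\section{Balanced obstruction theories}\label{sec:balanced}
\subsection{Siebert's formula}
All Chow groups have rational coefficients. For a quasi-projective scheme $N$ with Fulton class $c_F(N)$ and for $\T\in K^0(N)$ we write
\[ [N,\T]=\big\{c(\T)^{-1}\cap c_F(N)\big\}_{\rk\T}\in A_{\rk \T}(N). \]
If $\T$ is the virtual tangent bundle of a perfect obstruction theory, then $[N,\T]$ is the virtual class \cite{Siebert}. We will use that
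\begin{equation}\label{Fulton}
c_F(N_1\times N_2)=c_F(N_1)\times c_F(N_2),\qquad c_F(N')=c(T_{\pi})\cap\pi^{\ast}c_F(N)
\end{equation}
for a smooth morphism $\pi:N'\to N$; see \cite[Sec.~4.2]{Fulton}.

\subsection{Global charts}
Let $G$ be a reductive group with Lie algebra $\Fg$. For a $G$-scheme $U$ let $a_U:\Omega_U\to\Fg^{\vee}\otimes\CO_U$ be the dual of the infinitesimal action, so that
\[ h^1(\BL_{[U/G]})=\Coker(a_U). \]

\begin{prop}\label{prop:chart}
Let $U$ be an affine $G$-scheme of finite type with a balanced obstruction theory on $[U/G]$. Then there exist a smooth affine $G$-scheme $A$, a $G$-equivariant vector bundle $E$ on $A$, and equivariant maps
\[ \CO_A\xrightarrow{\ \kappa\ }E\xrightarrow{\ \sigma\ }\Fg^{\vee}\otimes\CO_A,\qquad \sigma\circ\kappa=0, \]
such that:
\begin{enumerate}
\item[(a)] $U$ is the zero scheme of $\kappa$,
\item[(b)] $\sigma|_U$ and $a_U$ have the same image,
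\item[(c)] $\BT=T_A-\Fg-E+\Fg^{\vee}$ in $K^0_G(U)$.
\end{enumerate}
\end{prop}
\begin{proof}
On an affine $G$-scheme, equivariant vector bundles are projective objects among equivariant sheaves. We use this for all the lifts below.

Embed $U$ in a representation $A$ of $G$, with ideal $\mathcal{I}$. Since $\BL_{[A/G]}$ has amplitude $[0,1]$, the map $\BL_{[A/G]}|_U\to\BL_{[U/G]}$ lifts to $\BT^{\vee}$. Let $\BD$ be the cone of the lift. There is a map $\BD\to\BL_{U/A}$ with cone in degrees $\leq -2$. Hence $\BD$ is perfect of amplitude $[-2,-1]$, and $h^{-1}(\BD)$ surjects onto $\mathcal{I}/\mathcal{I}^2$. Moreover,
\[ h^2(\BD^{\vee})=h^2(\BT)\cong h^1(\BT^{\vee})=\Coker(a_U). \]
Lift the resulting surjection $\Fg^{\vee}\otimes\CO_U\to h^2(\BD^{\vee})$ to a map $\Fg^{\vee}\otimes\CO_U[-2]\to\BD^{\vee}$. The cone has amplitude $[1,2]$ and vanishing $h^2$, so it is $E[-1]$ for a vector bundle $E$ on $U$. Thus
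\[ \BD^{\vee}=[E\xrightarrow{\ \sigma\ }\Fg^{\vee}\otimes\CO_U], \]
and (b) and (c) hold. We also obtain a surjection $E^{\vee}\to\mathcal{I}/\mathcal{I}^2$ which vanishes on the image of $\sigma^{\vee}$.

It remains to extend these data to $A$. Write $E$ as the image of an invariant idempotent matrix on $U$, and lift the matrix invariantly to $A$. On $U/\!\!/G$ its characteristic polynomial is $x^i(x-1)^j$. This factorization into coprime factors lifts to an affine \'etale neighbourhood of $U/\!\!/G$ in $A/\!\!/G$. After base change to this neighbourhood, $E$ extends to $A$.

Now extend $\sigma$, and lift the surjection to a map $\kappa^{\vee}:E^{\vee}\to\mathcal{I}$. After inverting an invariant function, $\kappa^{\vee}$ is surjective, which is (a). The composition $\kappa^{\vee}\circ\sigma^{\vee}$ takes values in $\mathcal{I}^2=\kappa^{\vee}(\mathcal{I}E^{\vee})$. Lift it to a map $\Fg\otimes\CO_A\to\mathcal{I}E^{\vee}$ and subtract the lift from $\sigma^{\vee}$. This achieves $\sigma\circ\kappa=0$ and does not change $\sigma|_U$.
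\end{proof}

\subsection{The residue formula}\label{subsec:residue}
Let $N$ be a $\Gm$-scheme and let $z$ be the equivariant parameter. By \cite{EG}, pushforward gives an isomorphism
\[ A_{\ast}(N^{\Gm})[z^{\pm1}]\cong A^{\Gm}_{\ast}(N)[z^{-1}]. \]
Let $S\subset N^{\Gm}$ be open and closed. For $\xi\in A^{\Gm}_{\ast}(N)$ let $\res_S(\xi)\in A_{\ast}(S)$ be the coefficient of $z^{-1}$ in the component of $\xi$ along $S$. Classes pushed forward from $S$ have no residue. Hence $\res_S(\xi)$ is defined already for $\xi\in A^{\Gm}_{\ast}(N\setminus S)$, and depends only on a neighbourhood of $S$.

Consider now a smooth quasi-projective $\Gm$-scheme $A$ of pure dimension and a complex of equivariant vector bundles
\[ \CO_A\xrightarrow{\ \kappa\ }E\xrightarrow{\ \sigma\ }R. \]
Let $N$ be the zero scheme of $\kappa$, let $S\subset N^{\Gm}$ be open and closed, and set $\T=T_A-E+R$. We assume:
\begin{itemize}
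\item $\Coker(\sigma|_N)\cong\CO_S$ equivariantly,
\item $\T|_S=\T_0+\T_1+\T_{-1}$, where $\T_w$ has weight $w$ and $\rk\T_1=-\rk\T_{-1}=m$.
\end{itemize}
Near $N\setminus S$ the kernel of $\sigma$ is a vector bundle with section $\kappa$. Its localized Euler class is denoted by
\[ \xi=e(\Ker\sigma,\kappa)\in A_{\ast}^{\Gm}(N\setminus S). \]

\begin{prop}\label{prop:residue}
We have $\res_S(\xi)=(-1)^{m-1}m\cdot[S,\T_0-\CO]$.
\end{prop}
\begin{proof}
After shrinking $A$ we may assume that $S=N^{\Gm}$ and $A_0=A^{\Gm}$ are connected. Let $C$ be the normal cone of $S$ in $A_0$, and let $W$ be the restriction to $S$ of the normal bundle of $A_0$ in $A$. The map $\sigma|_S$ has constant corank $1$. We decompose its kernel into the fixed and the moving part,
\[ \Ker(\sigma|_S)=K_0\oplus K_1. \]
Then $T_{A_0}-K_0=\T_0-\CO$ and $W-K_1=\T_1+\T_{-1}$.

\vspace{4pt}
\textbf{Step 1. (Degenerating the ambient space)}
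On an invariant affine open $\Spec B\subset A$, let $\Fa$ be the ideal of $A_0$. Let $\Fb$ be the ideal generated by the \emph{invariant} functions which vanish on $S$. Define
\[ B^{(i)}=\sum_{2x+3y\geq i}\Fa^x\Fb^y. \]
These ideals are trivial away from $S$ and are compatible with inverting invariant functions. Hence they glue to ideal sheaves on $A$. We obtain a flat family
\[ \mathcal{A}=\Spec\bigoplus_{i\in\BZ}B^{(i)}t^{-i}\longrightarrow\BA^1=\Spec\BC[t] \]
with fiber $A$ over $t\neq 0$, where $\Gm$ acts trivially on $t$.

We claim that the fiber over $0$ is $C\times_SW$. Since $B^{(i)}\supset\Fa^i$, we may complete along $\Fa$. Locally the completion is $\CO_{A_0}[[x_1,\ldots,x_r]]$, where the $x_i$ are homogeneous of non-zero weight. The invariant functions in $\Fa$ lie in $\Fa^2\subset B^{(4)}$. Hence the filtration is generated by the $x_i$ in order $2$ and by the ideal of $S$ in $A_0$ in order $3$. This proves the claim.

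\vspace{4pt}
\textbf{Step 2. (Degenerating the complex)}
Near a point of $S$ choose homogeneous frames of $E$ and $R$. We require that one frame vector $r_0$ of $R$ has weight $0$ and generates the cokernel, and that the others span the image of $\sigma|_S$. Assign order $4$ to $r_0$, order $3$ to all other frame vectors of weight $0$, and order $2$ to those of non-zero weight. We extend $E$ and $R$ to $\mathcal{A}$ by multiplying each frame vector of order $o$ by $t^o$.

A matrix entry $g$ from order $o$ to order $o'$ becomes $g\,t^{o-o'}$, which is regular if $g\in B^{(o'-o)}$. For $\sigma$ and for changes of frame this always holds:
\begin{itemize}
\item If $(o,o')=(2,3)$ or $(2,4)$, then $g$ has non-zero weight, so $g\in B^{(2)}$.
\item If $(o,o')=(3,4)$, then $g$ is invariant and vanishes on $S$, so $g\in B^{(3)}$.
\end{itemize}
The components of $\kappa$ of order $3$ lie in $\Fb$, and those of order $2$ lie in $\Fa$. So the whole complex extends to $\mathcal{A}$.

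At $t=0$ only two kinds of entries survive. Those with $o=o'$ become their restrictions to $S$, and those with $(o,o')=(2,4)$ become linear functions on $W$. Hence on $C\times_SW$ we have
\[ \Ker\sigma=K_0\oplus\Ker(\sigma_1:K_1\to\CO),\qquad \Coker\sigma=\Coker\sigma_1, \]
where $\sigma_1$ is linear on $W$. The section becomes $(\kappa_0,\kappa_1)$, where $\kappa_0:C\hookrightarrow K_0$ is the natural embedding of the normal cone and $\kappa_1:W\to K_1$ is the normal derivative of $\kappa$. Its zero scheme is
\[ N_0=\{\kappa_1=0\}=\Spec\mathrm{Sym}(\mathcal{J}/\mathcal{J}^2)\subset W, \]
where $\mathcal{J}$ is the ideal of $S$ in $N$.

We claim that $\sigma_1$ is surjective on $N_0\setminus S$. Choose the local frames so that $\sigma=\mathrm{id}\oplus\sigma'$, where $\sigma'$ takes values in $\CO\cdot r_0$. By assumption the entries of $\sigma'$ generate $\mathcal{J}$. Since $\mathcal{J}/\mathcal{J}^2$ has no part of weight $0$, it is generated by the entries of non-zero weight. Their linear parts are the entries of $\sigma_1$, and the claim follows.

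Let $\CN\subset\mathcal{A}$ be the zero scheme of the extended section. Its fixed locus is supported on $S\times\BA^1$, and $\sigma$ is surjective on the rest of $\CN$. So $e(\Ker\sigma,\kappa)$ is a class on $\CN\setminus(S\times\BA^1)$. Let $\xi_t$ be its Gysin restriction to the fiber over $t$. Residues commute with these Gysin maps, and the maps $A_{\ast}(S\times\BA^1)\to A_{\ast-1}(S)$ for $t=0$ and $t=1$ agree. Therefore $\res_S(\xi)=\res_S(\xi_0)$.

Intersecting first with the zero section of $K_0$ shows that $\xi_0$ is obtained by applying $e(\Ker\sigma_1,\kappa_1)$ to the pullback to $W\setminus S$ of
\[ \eta=0^!_{K_0}[C]=[S,\T_0-\CO]. \]

\vspace{4pt}
\textbf{Step 3. (The linear model)}
Let $p:\p(W)\to S$ be the bundle of lines and let $h=c_1^{\Gm}(\CO(1))$. On $\p(W)$ we have the complex
\[ \CO\xrightarrow{\ \kappa_1\ }K_1(1)\xrightarrow{\ \sigma_1\ }\CO(2), \]
and $\sigma_1$ is surjective along the zero scheme $\p(N_0)$ of $\kappa_1$. The class $\zeta=e(\Ker\sigma_1,\kappa_1)\cap p^{\ast}\eta$ on $\p(N_0)$ satisfies
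\[ 2h\cap\zeta=e(K_1(1),\kappa_1)\cap p^{\ast}\eta. \]
Pull $\zeta$ back to the total space of $\CO_{\p(N_0)}(-1)$ and push it forward to $N_0$. This gives an extension of $\xi_0$. Since $W$ has no fixed part, $h$ is invertible after localization. The component of the extension along $S$ is hence
\[ p_{\ast}\Big(\frac{\zeta}{-h}\Big)=p_{\ast}\Big(\frac{e(K_1(1))}{-2h^2}\cap p^{\ast}\eta\Big). \]

Let $w_i$ and $k_j$ be the equivariant Chern roots of $W$ and $K_1$, and set
\[ \phi(h)=\frac{\prod_j(h+k_j)}{\prod_i(h+w_i)}. \]
The pushforward is computed by summing the residues of $-\phi(h)/2h^2$ at the points $h=-w_i$. Since $\rk W=\rk K_1$ there is no residue at infinity, so the result is $\frac12\phi'(0)\cap\eta$. The class $\phi'(0)$ is homogeneous of degree $-1$. To find its coefficient of $z^{-1}$ we may therefore drop all classes of positive degree on $S$. This leaves
\[ \phi(h)=\Big(\frac{h-z}{h+z}\Big)^m,\qquad \tfrac12\phi'(0)=\frac{(-1)^{m-1}m}{z}. \qedhere \]
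\end{proof}

\section{Wall-crossing}\label{sec:wall}
Throughout this section $\D$ is a monomial in descendents $\ch_k(\gamma)$ with $\gamma|_{\Exc}=0$. The monomial $\D=1$ is allowed.

\subsection{Flags}\label{subsec:flags}
Fix $\nu$ and integers $d\geq1$ and $n_0\geq\nu d$. Let $\Sigma$ be the set of classes $v=(\beta,n)$ with
\[ H\cdot\beta\leq d,\qquad n\leq n_0,\qquad \FM_{\nu}(v)\neq\varnothing. \]
It is finite by Lemma~\ref{lemma:bounds}. It contains the set $\Sigma_0$ of classes of sheaves $T\in\CW_{\nu}$ of degree $\leq d$, because $(T,0)$ is $\nu$-semistable. Choose $\ell$ such that $F(\ell H)$ is globally generated and has no $H^1$ for all $\nu$-semistable pairs with class in $\Sigma$. We write
\[ V(F)=H^0(F(\ell H)),\qquad k(v)=n+\ell H\cdot\beta. \]

Let $v\in\Sigma$ and let $U\to\FM$ be the frame bundle of $V(F)$. Then $\FM=[U/G]$ with $G=\mathrm{GL}_{k(v)}$. Since automorphisms of a pair act faithfully on $V(F)$, the stack $U$ is an algebraic space. By Serre's criterion it is affine over $M$.

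For an integer $k\geq k(v)$, a \emph{flagged pair} is a $\nu$-semistable pair together with a full flag $V_{\bullet}$ in
\[ V=V(F)\oplus\BC^{k-k(v)}. \]
The extra summand will allow us to use the same $k$ for different classes. The stack of flagged pairs is $[(U\times\Phi)/G]$, where $\Phi$ is the flag variety of $\BC^k$. Let $L_i=V_i/V_{i-1}$.

Let $\mu=(\mu_1>\cdots>\mu_k)$ be a sequence of rational numbers, and write $\mu(J)=\sum_{j\in J}\mu_j$ for $J\subset\{1,\ldots,k\}$. If $T\in\CW_{\nu}$ is a subsheaf of $F$ or a quotient of $Q$, then $V_{\bullet}$ induces a filtration on $V(T)$. We let $\mu(T)$ be the sum of the $\mu_j$ over the indices $j$ at which this filtration jumps. A flagged pair is \emph{$\mu$-semistable} if
\begin{equation}\label{mu stability}
\mu(T)\leq 0\ \text{ for all such subsheaves},\qquad \mu(T)\geq 0\ \text{ for all such quotients}.
\end{equation}
We call $\mu$ \emph{generic} if $\mu(J)\neq 0$ for all non-empty $J$.

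\begin{lemma}\label{lemma:GIT}
For generic $\mu$, the $\mu$-semistable flagged pairs are represented by a projective scheme $P_{\mu}(v)$. The $\nu^{\pm}$-stable pairs are represented by projective schemes $P^{\pm}(v)$.
\end{lemma}
\begin{proof}
We take the GIT quotient of $U\times\Phi$ over $M$ with respect to the relatively ample $\BQ$-line bundle $\mathcal{L}_{\mu}=\bigotimes_iL_i^{-\mu_i}$, and apply the relative Hilbert-Mumford criterion \cite{GHH}.

A one-parameter subgroup with a limit in $U$ gives a decreasing filtration $F_{\geq w}$ of $F$, with $s\in H^0(F_{\geq 0})$, whose associated graded pair is $\nu$-semistable. Every such filtration arises in this way. The graded pieces of weight $w\neq 0$ lie in $\CW_{\nu}$. If $w_i$ is the weight of $L_i$ in the limit, the Hilbert-Mumford weight is
\begin{equation}\label{HM}
\sum_i\mu_iw_i=\sum_{w>0}\mu(F_{\geq w})-\sum_{w\leq 0}\mu(F/F_{\geq w}).
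\end{equation}
Each $T$ in \eqref{mu stability} defines a two-step filtration of this kind. Hence \eqref{HM} is $\leq 0$ for all one-parameter subgroups if and only if \eqref{mu stability} holds. For generic $\mu$ every semistable point is stable. The automorphism group of a flagged pair is open in an affine space, so it is trivial if it is finite. This proves the first claim. The second follows in the same way from the characters $\det^{\pm1}$ on $U$.
\end{proof}

A $\nu^{\pm}$-stable pair has $\Hom(Q,F)=0$. Hence $\BT$ restricts to a perfect obstruction theory on $P^{\pm}(v)$, and $[P^{\pm}(v),\BT]$ is the virtual class of Huybrechts and Thomas \cite{HT} used in \cite{PT,Tudor}. We define
\[ \langle\D\rangle^{\pm}_v=\int_{[P^{\pm}(v),\,\BT]}\D,\qquad
\langle\D\rangle^{\mu}_v=\int_{[P_{\mu}(v),\,\BT+T_{\Phi}-\Omega_{\Phi}]}\D. \]
If all $\mu_i$ are positive, then $P_{\mu}(v)$ is the flag bundle over $P^-(v)$. If all $\mu_i$ are negative, it is the flag bundle over $P^+(v)$. By \eqref{Fulton} we obtain
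\begin{equation}\label{ends}
\langle\D\rangle_v^{\mu}=(-1)^{\binom k2}k!\cdot
\begin{cases}\langle\D\rangle^-_v&\text{if all }\mu_i>0,\\ \langle\D\rangle^+_v&\text{if all }\mu_i<0.\end{cases}
\end{equation}

\subsection{Simple walls}
Assume now that $\mu(J)=0$ for exactly one non-empty set $J$. Fix $j\in J$, and let $\mu_{\pm}$ be obtained from $\mu$ by replacing $\mu_j$ with $\mu_j\pm\epsilon$ for a small $\epsilon>0$. The subsequence $\mu'=(\mu_i)_{i\notin J}$ is generic.

\begin{prop}\label{prop:simple}
There are rational numbers $b_{\alpha}$, independent of $v$ and $\D$, such that for all $v\in\Sigma$ with $k(v)\leq k$ we have
\[ \langle\D\rangle_v^{\mu_+}-\langle\D\rangle_v^{\mu_-}=\sum_{\alpha\in\Sigma_0,\ k(\alpha)=|J|}b_{\alpha}\,\langle\D\rangle^{\mu'}_{v-\alpha}. \]
Here the terms with $v-\alpha\notin\Sigma$ are zero.
\end{prop}
\begin{proof}
\textbf{Step 1. (The master space)}
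Let $\Phi'=\p(L_j\oplus\CO)\to\Phi$. Following \cite{Th}, let $\BM$ be the GIT quotient of $U\times\Phi'$ with respect to $\mathcal{L}_{\mu}\otimes T_{\Phi'/\Phi}^{\epsilon}$. For small $\epsilon$ every semistable point lies over a $\mu$-semistable flagged pair. On the two sections of $\Phi'$ the linearization restricts to $\mathcal{L}_{\mu_{\pm}}$. Away from the sections the Hilbert-Mumford weight is
\[ \sum_i\mu_iw_i-\epsilon|w_j|. \]
If \eqref{HM} vanishes for a non-trivial filtration of a $\mu$-semistable flagged pair, then every non-zero sheaf on its right hand side jumps exactly at $J$. In this case $w_j\neq 0$. Hence all points away from the sections which lie over $\mu$-semistable flagged pairs are stable. As before their stabilizers are trivial.

Thus $\BM$ is a projective scheme with a $\Gm$-action, given by scaling $L_j$. It is the union of the two fixed divisors $P_{\mu_{\pm}}(v)$ and an open subscheme $\BM^{\circ}$, and $[\BM^{\circ}/\Gm]$ is the stack of $\mu$-semistable flagged pairs.

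Let $S=(\BM^{\circ})^{\Gm}$. A family in $S$ carries a grading for which $s$ has weight $0$ and $L_j$ has weight $1$; this fixes our sign convention for the action. Each summand of non-zero weight is both a subsheaf of $F$ and a quotient of $Q$, so it jumps exactly at $J$. Hence $F=F'\oplus T$ with $T\in\CW_{\nu}$ of weight $1$, and the flag splits accordingly.

Such a direct sum is $\mu$-semistable if and only if both summands satisfy \eqref{mu stability}. Indeed, a subsheaf in $\CW_\nu$ degenerates to the sum of its intersection with $F'$ and its image in $T$, and $\mu$ does not decrease under degeneration. The argument for quotients is dual. Therefore, as schemes,
\begin{equation}\label{fixed}
S=\bigsqcup_{\alpha\in\Sigma_0,\ k(\alpha)=|J|}P_{\mu'}(v-\alpha)\times N_{\alpha}.
\end{equation}
Here $N_{\alpha}$ parametrizes sheaves $T\in\CW_{\nu}$ of class $\alpha$, together with a full flag of $V(T)$ which is semistable for $(\mu_i)_{i\in J}$ and a non-zero vector in $L_j$. It does not depend on $v$, and the case $v=\alpha$ shows that it is projective.

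\vspace{4pt}
\textbf{Step 2. (A class on $\BM\setminus S$)}
By Jouanolou's trick there is a torsor $M^{\dagger}\to M$ under a vector bundle such that $M^{\dagger}$ is affine. We denote base change to $M^{\dagger}$ by a dagger. Pullback along this base change is an isomorphism on equivariant Chow groups and commutes with residues.

The scheme $U^{\dagger}$ is affine. The cotangent complex of $\FM^{\dagger}$ splits as $\BL_{\FM}\oplus\Omega_{M^{\dagger}/M}$, because the extension class lies in $\Hom(\Omega_{M^{\dagger}/M},h^1(\BL_{\FM}))$ and vanishes locally over $M$. By Proposition~\ref{prop:balanced}, the complex $\BT\oplus T_{M^{\dagger}/M}$ hence defines a balanced obstruction theory on $\FM^{\dagger}$. Let $(A,E,\kappa,\sigma)$ be a chart as in Proposition~\ref{prop:chart}.

On $A\times\Phi'$ consider the complex
\[ \CO\xrightarrow{\ (\kappa,0)\ }E\oplus\Omega_{\Phi}\xrightarrow{\ \sigma+a_{\Phi}\ }\Fg^{\vee}\otimes\CO. \]
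It descends $\Gm$-equivariantly to the quotient of the locus of stable points with trivial stabilizer. This quotient is smooth and quasi-projective, and the zero scheme of the section is $\BM^{\dagger}$.

By Proposition~\ref{prop:chart}(b), the cokernel of $\sigma+a_{\Phi}$ on $\BM^{\dagger}$ is the pullback of
\[ \Coker(a_{U\times\Phi})=h^1\big(\BL_{[(U\times\Phi)/G]}\big). \]
This sheaf vanishes along $P_{\mu_{\pm}}(v)$. On $\BM^{\circ}$ it can be computed from the presentation $[\BM^{\circ}/\Gm]$. There it is the cokernel of the map $\Omega_{\BM^{\circ}}\to\CO_{\BM^{\circ}}$ given by the vector field of the action. The image is the ideal generated by the functions of non-zero weight, so the cokernel is $\CO_S$.

We obtain a localized Euler class on $(\BM\setminus S)^{\dagger}$. It is the pullback of a unique class $\xi\in A^{\Gm}_{\ast}(\BM\setminus S)$. The virtual tangent bundle of the chart is $\T+T_{M^{\dagger}/M}$, where
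\[ \T=\BT+T_{\Phi}-\Omega_{\Phi}+T_{\Phi'/\Phi}. \]
By \eqref{Fulton}, the summand $T_{M^{\dagger}/M}$ disappears when we descend to $\BM$.

\vspace{4pt}
\textbf{Step 3. (The residues)}
Along the two divisors $P_{\mu_{\pm}}(v)$ the moving part of $\T$ is the line bundle $T_{\Phi'/\Phi}$. Its weight is $1$ on one divisor and $-1$ on the other. By virtual localization \cite{GP}, the residues of $\xi$ there are the classes $[P_{\mu_{\pm}}(v),\BT+T_{\Phi}-\Omega_{\Phi}]$, with opposite signs which do not depend on $v$.

On the component of \eqref{fixed} indexed by $\alpha$ we have $I=I'\oplus T[-1]$, and $T_{\Phi'/\Phi}$ is trivial. The parts of $\BT$ of weight $1$ and $-1$ have ranks
\[ \chi(I',T)=\chi(T),\qquad \chi(T,I')=-\chi(T\otimes\omega_Y)=-\chi(T). \]
Here we used that the Euler pairing of two $1$-dimensional sheaves on $Y$ vanishes. Adding the contribution of $T_{\Phi}-\Omega_{\Phi}$ gives
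\[ \rk\T_1=-\rk\T_{-1}=m_{\alpha}:=\chi(T)+\sum_{i\notin J}\sum_{i'\in J}\mathrm{sgn}(i'-i), \]
which is independent of $v$. The fixed part satisfies $\T_0-\CO=\T'+\T_{\alpha}$, where $\T'$ is the class used to define $\langle\D\rangle^{\mu'}_{v-\alpha}$ and
\[ \T_{\alpha}=-R\Hom(T,T)+T_{\Phi_J}-\Omega_{\Phi_J} \]
is a class of rank $0$ on $N_{\alpha}$. Here $\Phi_J$ is the flag variety of $V(T)$. By Proposition~\ref{prop:residue} the residue of $\xi$ along this component is
\begin{equation}\label{inner}
(-1)^{m_{\alpha}-1}m_{\alpha}\,\big[P_{\mu'}(v-\alpha)\times N_{\alpha},\ \T'+\T_{\alpha}\big].
\end{equation}

\vspace{4pt}
\textbf{Step 4. (Integration)}
The monomial $\D$ defines an equivariant class on $\BM$. On $S$ the universal sheaf $T$ is supported on $\Exc\times S$. Its equivariant Chern character is therefore annihilated by every $\gamma$ with $\gamma|_{\Exc}=0$. Hence the restriction of $\D$ to each fixed component does not involve $z$, and on $S$ it is pulled back from $P_{\mu'}(v-\alpha)$.

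Extend $\xi$ arbitrarily to $\BM$. Since $\BM$ is projective, $\int_{\xi}\D$ is a polynomial in $z$. So the integrals of $\D$ over the residues add up to zero. By \eqref{Fulton}, the integral over \eqref{inner} is
\[ (-1)^{m_{\alpha}-1}m_{\alpha}\cdot\deg[N_{\alpha},\T_{\alpha}]\cdot\langle\D\rangle^{\mu'}_{v-\alpha}, \]
because only zero-cycles on $N_{\alpha}$ survive the projection to the first factor. The coefficient is independent of $v$ and $\D$, as claimed.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Consider the series
\[ \Z^{\pm}_{\nu}(\D)=\sum_vq^v\langle\D\rangle^{\pm}_v,\qquad
\Z^{\pm}_{\nu,\exc}=\sum_{v=(\beta,n),\ f_{\ast}\beta=0}q^v\langle1\rangle^{\pm}_v. \]
They lie in the ring of series supported on effective classes $\beta$, with $n$ bounded below for each $\beta$. The part of $\Z^{\pm}_{\nu,\exc}$ with $\beta=0$ is $1$, so these series are invertible.

\begin{prop}\label{prop:invariance}
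For every rational $\nu\geq 0$ we have
\[ \frac{\Z^+_{\nu}(\D)}{\Z^+_{\nu,\exc}}=\frac{\Z^-_{\nu}(\D)}{\Z^-_{\nu,\exc}}. \]
\end{prop}
\begin{proof}
Fix $d,n_0,\ell$ as in Section~\ref{subsec:flags}. We claim that for every generic $\mu$, of any length $k$, there are numbers $c_{\mu}(\alpha)$ such that
\begin{equation}\label{universal}
\langle\D\rangle^{\mu}_v=\sum_{\alpha\in\Sigma_0}c_{\mu}(\alpha)\,\langle\D\rangle^-_{v-\alpha}
\end{equation}
for all $\D$ and all $v\in\Sigma$ with $k(v)\leq k$. If all $\mu_i$ are positive, this is \eqref{ends}. In general, connect $\mu$ to a positive sequence by a path of decreasing sequences which meets one hyperplane $\{\mu(J)=0\}$ at a time. The path does not depend on $v$ or $\D$. The claim then follows from Proposition~\ref{prop:simple} by induction on $k$. Empty moduli stacks cause no difficulty: if $\FM_{\nu}(v)$ is empty, then so is $\FM_{\nu}(v-\alpha)$ for all $\alpha\in\Sigma_0$.

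Now choose a single $k$ with $k\geq k(v)$ for all $v\in\Sigma$, and take all $\mu_i$ negative. By \eqref{ends} and \eqref{universal} there is a polynomial $\mathsf{c}=\sum_{\alpha\in\Sigma_0}c(\alpha)q^{\alpha}$, independent of $\D$, such that
\[ \Z^+_{\nu}(\D)\equiv \mathsf{c}\cdot\Z^-_{\nu}(\D), \]
where $\equiv$ means equality of the coefficients with $H\cdot\beta\leq d$ and $n\leq n_0$. Taking $\D=1$ and restricting to classes with $f_{\ast}\beta=0$ gives
\[ \Z^+_{\nu,\exc}\equiv \mathsf{c}\cdot\Z^-_{\nu,\exc} \]
with the same $\mathsf{c}$. By Lemma~\ref{lemma:bounds}(a), the series $\Z^+_{\nu}(\D)\Z^-_{\nu,\exc}$ and $\Z^-_{\nu}(\D)\Z^+_{\nu,\exc}$ therefore agree in the range $H\cdot\beta\leq d$, $n\leq n_0-c(d)$. We conclude by letting first $n_0$ and then $d$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a class $v=(\beta,n)$ and an integer $d\geq \max(1,H\cdot\beta)$. By Lemma~\ref{lemma:bounds}(a), the coefficient of $q^v$ in $\Z^{\pm}_{\nu}(\D)/\Z^{\pm}_{\nu,\exc}$ involves only a finite set of classes, which is independent of $\nu$. Let $\nu$ run through $\frac{1}{d!}\BZ_{\geq0}$. By Lemma~\ref{lemma:bounds}(c) and Proposition~\ref{prop:invariance} the coefficient is constant. For $\nu\gg0$ it is the coefficient of $\PT(\D)/\PT_{\exc}$, by Lemma~\ref{lemma:bounds}(b). At the other end, Lemma~\ref{lemma:BS} gives $\Z^-_0(\D)=\BS(\D)$ and $\Z^-_{0,\exc}=1$.
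\end{proof}

\section{Example: The blow-up of a curve}\label{sec:blowup}
Let $X$ be a smooth projective threefold and let $f:Y\to X$ be the blow-up of a smooth connected curve $Z$. The hypotheses of Conjecture~\ref{conj} are satisfied, and the conjecture allows insertions from $f^{\ast}H^{\geq 2}(X)$.

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Let $e$ be the class of a fiber of $\Exc\to Z$. Since $c_1(Y)\cdot e=1$, every non-zero exceptional class has positive virtual dimension, so $\PT_{\exc}=1$. By Lemma~\ref{lemma:BS}, which does not use \eqref{star}, there are no BS pairs with curve class $e$. The conjecture therefore predicts that all its PT invariants in class $e$ vanish.

A fiber has normal bundle $\CO\oplus\CO(-1)$. Hence $P(e,1)\cong Z$ is smooth of the expected dimension. The universal sheaf is the structure sheaf of $\iota:\Exc\hookrightarrow Y\times Z$. By Grothendieck-Riemann-Roch,
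\[ \mathrm{ch}_3(\BI)=-\mathrm{ch}_3(\iota_{\ast}\CO_{\Exc})=\tfrac12\,\iota_{\ast}c_1(N_{\iota}),\qquad c_1(N_{\iota})\cdot e=-1. \]
For an ample class $L\in H^2(X,\BZ)$ we have $f^{\ast}L|_{\Exc}=(L\cdot Z)\,e$. We conclude that
\[ \int_{[P(e,1)]^{\vir}}\ch_3(f^{\ast}L)=-\tfrac12\,L\cdot Z\neq 0. \qedhere \]
\end{proof}

\end{document}
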